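\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
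\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Distribution of multiple zeta values modulo $v$]{On the distribution of multiple zeta values modulo $v$ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the multiple zeta values (MZV's) of $\FF_q[\theta]$ modulo a prime $v$ are distributed as $v$ varies. In the large field limit, we prove that the values of bounded weight are jointly equidistributed over the primes of degree $d=o(q^{1/4})$. We then go far beyond the range in which Weil's bound applies directly. For $q$ prime and $d$ as large as $\exp(q^{1/2-\varepsilon})$, we prove equidistribution for the digits of each value in the positions between a constant times $\log_q d$ and $o(\sqrt q)$. The proof combines a translation symmetry with an auxiliary determinant of Stepanov type. The non-vanishing of this determinant comes from a generation argument in an algebraic group. The case of fixed $q$ is not settled.
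\end{abstract}

\maketitle

\section{Introduction}

\subsection{A question of Sato--Tate type}
Let $A:=\FF_q[\theta]$, where $\FF_q$ has characteristic $p$, and let $k$ be the fraction field of $A$. An index is a tuple $\fs=(s_1,\dots,s_r)\in\NN^r$. Its weight is $\wt(\fs):=s_1+\dots+s_r$.

Chang and Mishiba~\cite{CM21} attached to each index and each finite place $v$ a $v$-adic MZV. They showed that every linear relation among Thakur's $\infty$-adic MZV's passes to these values, which is the function field form of a conjecture of Furusho. One expects the values at finite places to have as few relations as possible. Precise conjectures are made in~\cite{CCM22} for a fixed place and in~\cite{Ts26a} for the values modulo a varying place. See~\cite{Ts26b} for recent progress.

For the classical MZV's, proofs of Zagier's dimension conjecture and of the algebraic independence of the $p$-adic odd zeta values have just been announced; see the account in~\cite[Sec.~1]{As26}. Much less is known modulo a varying prime. There, even the existence of a nonzero value of positive weight is a recent result~\cite{Ma26, Ba26}.

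This paper concerns the statistical side of the problem. Let $\cP_d$ be the set of monic irreducible polynomials of degree $d$ in $A$. For $v\in\cP_d$, let $Z_v(\fs)\in A$ be the polynomial of degree less than $d$ with
\[
Z_v(\fs)\equiv\sum\frac{1}{a_1^{s_1}\cdots a_r^{s_r}}\pmod v,
\]
where the sum is over monic $a_i\in A$ with $d>\deg a_1>\dots>\deg a_r\ge0$. These are the components of the finite MZV's of~\cite{CM17, T17}.

When all $s_i<q^d-1$, they are also the reductions of Thakur's interpolated $v$-adic MZV's~\cite[Sec.~5.10]{T04}. Indeed, the sum of $a^{-s_i}$ over the monic $a$ prime to $v$ of any fixed degree $\ge d$ is then zero modulo $v$.

We define the \emph{digits} $\delta_j(\fs,v)\in\FF_q$ by the expansion
\[
\frac{Z_v(\fs)}{v}=\sum_{j\ge0}\delta_j(\fs,v)\,\theta^{-j-1}\in k_\infty:=\FF_q(\!(1/\theta)\!).
\]

\begin{question}\label{Q: ST}
Apart from the constraints imposed by linear relations, are the fractions $Z_v(\fs)/v$ jointly equidistributed in $k_\infty/A$ as $v$ varies?
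\end{question}

The classical counterpart asks, for instance, whether the residues of the Bernoulli numbers $B_{p-3}$ modulo $p$, divided by $p$, are equidistributed in $\RR/\ZZ$.

\subsection{The main results}
Fix a nontrivial additive character $\psi$ of $\FF_q$, and write $\EE_{v\in\cP_d}$ for the average over $\cP_d$. Let $I_w$ be the set of nonempty indices of weight at most $w$. For $b\in k$, put
\[
\langle b,\fs\rangle_v:=\Res_v\Bigl(\frac{b\,Z_v(\fs)}{v}\,d\theta\Bigr)\in\FF_q,
\]
where the residue includes the trace to $\FF_q$. Thus $\langle\theta^j,\fs\rangle_v=\delta_j(\fs,v)$. The polynomials $b$ give all the characters of $k_\infty/A$. The other $b\in k$ also test the class of $Z_v(\fs)/v$ modulo a fixed polynomial.

Our first result bounds every Weyl sum, for $d$ small compared with $q$.

\begin{theorem}\label{Thm: A}
Let $w\ge1$, $p>w+1$ and $d\ge\max\{3,w+1\}$. For $\fs\in I_w$, let $b_\fs=a_\fs/a$, where $a_\fs,a\in A$ have degree at most $J$, $a\neq0$, and the $a_\fs$ are not all zero. Then
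\[
\Bigl|\EE_{v\in\cP_d}\ \psi\Bigl(\sum_{\fs\in I_w}\langle b_\fs,\fs\rangle_v\Bigr)\Bigr|\le\frac{12\,(wd^2+Jd)}{\sqrt q}.
\]
\end{theorem}

This answers Question~\ref{Q: ST} for all $2^w-1$ values of weight at most $w$ at once, in the limit $q\to\infty$ with $d=o(q^{1/4})$.

The second result is the main one. Its bound does not involve $d$, which is restricted from above only through its logarithm.

\begin{theorem}\label{Thm: B}
For every $w\ge1$ there is a constant $C=C(w)$ with the following property. Let $d\ge C$, and put $N_0:=C(1+\log_qd)$. Let $b\in A$ have degree $N$, where $N_0\le N<p$. For $\fs\in I_w$, let
\[
b_\fs=\beta_\fs\, b+b'_\fs,
\]
where the $\beta_\fs\in\FF_q$ are not all zero and the $b'_\fs\in A$ have degree at most $N-N_0$. Then
\[
\Bigl|\EE_{v\in\cP_d}\ \psi\Bigl(\sum_{\fs\in I_w}\langle b_\fs,\fs\rangle_v\Bigr)\Bigr|\le\frac{N}{\sqrt q}.
\]
\end{theorem}

Weyl's criterion gives the following consequence.

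\begin{corollary}
Fix $w,n\in\NN$ and $0<\varepsilon<1/2$. Let $q=p\to\infty$ with $C\le d\le\exp(p^{1/2-\varepsilon})$. Choose integers $N_0\le j_1<\dots<j_n=o(\sqrt p)$, and let $v$ run over $\cP_d$.
\begin{itemize}
\item[(a)] For each $\fs\in I_w$, the points $\bigl(\delta_{j_i}(\fs,v)/p\bigr)_{1\le i\le n}$ become equidistributed in $(\RR/\ZZ)^n$.
\item[(b)] The points $\bigl(\delta_{j_1}(\fs,v)/p\bigr)_{\fs\in I_w}$ become equidistributed in $(\RR/\ZZ)^{I_w}$.
\end{itemize}
\end{corollary}

These results fall short of a full answer. Both theorems need $q$ to be large, and Theorem~\ref{Thm: B} omits the first $N_0$ digits. Question~\ref{Q: ST} for fixed $q$ is not settled here, and neither are the conjectures of~\cite{CCM22, Ts26a}.

\subsection{Strategy of proof}
We use Weil's bound in the following form.

\begin{theorem}[{Weil~\cite{W48}; see also~\cite{MM91}}]\label{Thm: Weil}
Let $f\in\FF_q(\lambda)$ have degree at most $B$, and suppose that $f$ has a pole of order prime to $p$. Then the sum of $\psi(f(\lambda))$ over those $\lambda\in\FF_q$ that are not poles has absolute value at most $2B\sqrt q$. If $f$ is a polynomial, the bound is $(B-1)\sqrt q$.
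\end{theorem}

The phase in our Weyl sums is a cyclically invariant rational function of the $d$ roots of $v$. Theorem~\ref{Thm: A} follows by locating one of its poles and restricting to lines. The degree of this function grows with $d$, so Theorem~\ref{Thm: B} needs a different argument. It has three steps.

\begin{itemize}
\item[(I).] Along the translates $v(\theta-c)$ with $c\in\FF_q$, the phase is a polynomial in $c$ of degree at most $N$. It is nonconstant unless many leading digits of $\sum\beta_\fs Z_v(\fs)/v$ vanish.
\item[(II).] Suppose that sufficiently many leading digits vanish; a constant times $m$ is enough. We then eliminate the last $m$ Frobenius conjugates of a root $x$ of $v$. The result is a block Hankel determinant that vanishes at $x$ and has degree at most $dq^{d-m}$.
\item[(III).] We show that this determinant is not identically zero. The key is that short products of a certain transfer matrix, evaluated at many different points, span a full tensor power.
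\end{itemize}

Step (II) is in the spirit of Stepanov's method~\cite{St69} and of Heath-Brown's use of it for a truncated logarithm~\cite{HB96}. The transfer matrix is a variant of the matrices of Anderson and Thakur~\cite{AT09}. The translation symmetry is familiar from the study of Carlitz--Wieferich primes, cf.~\cite{T15}. Step (III) adapts the usual proof that an irreducible set through the identity generates a closed subgroup~\cite[Prop.~2.2]{Bo91}.

\subsection{Organization of this paper}
In Section~\ref{Sec: Matrix} we write $Z_v(\fs)$ in terms of a matrix product. Section~\ref{Sec: A} proves Theorem~\ref{Thm: A}. Section~\ref{Sec: Key} contains the key lemma, and Section~\ref{Sec: Hankel} applies it to carry out Step (III). In Section~\ref{Sec: B} we carry out Steps (I) and (II), and we end with three questions.

\section{Finite MZV's as matrix products}\label{Sec: Matrix}

\subsection{The set up}
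From now on we fix $w\le q$. For variables $t,y_1,\dots,y_n$, put $\ell_i:=(t-y_1)\cdots(t-y_i)$ and
\[
\cL_\fs(t;y_1,\dots,y_n):=\sum_{n\ge i_1>\dots>i_r\ge0}\frac1{\ell_{i_1}^{s_1}\cdots\ell_{i_r}^{s_r}},\qquad\cL_\emptyset:=1.
\]
For $x\in\FF_{q^d}$, write $x_i:=x^{q^i}$ and $\bx:=(x_0,\dots,x_{d-1})$.

Let $1\le s\le q$. By a formula of Carlitz, the sum of $a^{-s}$ over the monic $a$ of degree $i$ equals $\prod_{j=1}^i(\theta-\theta^{q^j})^{-s}$ (see~\cite[Ch.~5]{T04}). Hence, if $x$ is a root of $v\in\cP_d$ and $\fs\in I_w$, then
\[
Z_v(\fs)(x_i)=\cL_\fs(x_i;x_{i+1},\dots,x_{i+d-1}).
\]
For variables $X=(X_i)_{i\in\ZZ/d}$, define
\[
f_{\fs,i}(X):=\frac{\cL_\fs(X_i;X_{i+1},\dots,X_{i+d-1})}{\prod_{j\ne i}(X_i-X_j)}.
\]
For every $b\in k$ that is regular at $v$, we obtain
\begin{equation}\label{E: trace}
\langle b,\fs\rangle_v=\sum_{i=0}^{d-1}b(x_i)f_{\fs,i}(\bx).
\end{equation}
Note that $f_{\fs,i}$ depends only on the differences of the variables.

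Averaging over $\cP_d$ is the same as averaging over the elements of degree $d$ in $\FF_{q^d}$. For $q,d\ge3$ there are at least $q^d/2$ such elements.

\subsection{The transfer matrix}
Let $V$ be the $\FF_q$-vector space with basis $\be_\fs$ for $\fs\in I_w\cup\{\emptyset\}$. For $0\le a\le w$, let $\pi_a$ be the projection onto the span of the $\be_\fs$ of weight $a$. Define
\[
U\be_\fs:=\be_\fs+\sum_{s=1}^{w-\wt(\fs)}\be_{(\fs,s)},\qquad D(u):=\sum_{a=0}^wu^{a+1}\pi_a,
\]
and
\[
\Phi(t;y_1,\dots,y_n):=UD\Bigl(\frac1{t-y_1}\Bigr)\cdots UD\Bigl(\frac1{t-y_n}\Bigr).
\]

\begin{lemma}\label{L: product}
The $\fs$-coordinate of $\Phi(t;y_1,\dots,y_n)U\be_\emptyset$ is equal to $\cL_\fs(t;y_1,\dots,y_n)/\ell_n$.
\end{lemma}

\begin{proof}
This is clear for $n=0$ and for $\fs=\emptyset$. Otherwise, let $\fs^-$ be $\fs$ with its last entry deleted. Separating the terms with $i_r\ge1$ from those with $i_r=0$ gives
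\[
\cL_\fs(t;y_1,\dots,y_n)=\frac{\cL_\fs(t;y_2,\dots,y_n)}{(t-y_1)^{\wt(\fs)}}+\frac{\cL_{\fs^-}(t;y_2,\dots,y_n)}{(t-y_1)^{\wt(\fs^-)}}.
\]
The lemma follows by induction on $n$.
\end{proof}

Let $\cR$ be the $\FF_q$-algebra generated by $U$ and the $\pi_a$, and put $g:=\dim\cR\le4^w$. We keep the same symbols after any extension of scalars. We shall use three properties of $\cR$.

\begin{itemize}
\item[(R1)] The $(\emptyset,\emptyset)$-entry is an algebra homomorphism $\chi$ on $\cR$, and $\chi(\Phi(t;y_1,\dots,y_n))=1/\ell_n$.
\item[(R2)] We have $\cR\be_\emptyset=V$.
\item[(R3)] Over an infinite field, the products $UD(u_1)\cdots UD(u_g)$ with all $u_i\ne0$ span $\cR$.
\end{itemize}

Property (R1) holds because $\cR$ is triangular with respect to the weight. Property (R2) follows from $\be_\fs=\pi_{\wt(\fs)}U\be_{\fs^-}$.

To see (R3), let $\cR_j$ be the span of the products of $j$ factors $UD(u)$. It is also the span of the products of $j$ factors $U\pi_a$. Since $\pi_aU\pi_a=\pi_a$, each $U\pi_a$ is idempotent, and so $\cR_j\subset\cR_{j+1}=\cR_j\cR_1$. This chain is therefore stationary from $j=g$ on, and $\cR_g$ is closed under multiplication. It contains $U=\sum_aU\pi_a$, which has finite order. Hence it contains every $\pi_a$, and $\cR_g=\cR$.

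\section{Proof of Theorem~\ref{Thm: A}}\label{Sec: A}

\subsection{A pole of the phase}
Put
\[
T(X):=\sum_{i\in\ZZ/d}\ \sum_{\fs\in I_w}b_\fs(X_i)f_{\fs,i}(X)\in\FF_q(X),
\]
and let $n$ be the largest weight of an index $\fs$ with $b_\fs\ne0$.

\begin{lemma}\label{L: pole}
The function $T$ has a pole of order exactly $n+1$ along $X_0=X_1$.
\end{lemma}

\begin{proof}
Only the terms $i=0$ and $i=1$ have poles along this hyperplane, and their orders are at most $n+1$. We multiply $T$ by $(X_0-X_1)^{n+1}$ and set $X_0=X_1=t$. Put $u_j:=1/(t-X_j)$ and $\omega:=u_2\cdots u_{d-1}$.

In $\cL_\fs(X_1;X_2,\dots,X_{d-1},X_0)$, the factor $(X_1-X_0)^{-1}$ occurs with exponent at most $s_1$. So for $i=1$ only the index $\fs=(n)$ contributes. Using the recursion in the proof of Lemma~\ref{L: product} for $i=0$, we find that the result is $\omega$ times
\begin{equation}\label{E: leading}
\sum_{\wt(\fs)=n}b_\fs(t)\,\cL_\fs(t;X_2,\dots,X_{d-1})+(-1)^{n+1}b_{(n)}(t)\,\omega^n.
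\end{equation}

Regard this as a polynomial in $u_2,\dots,u_{d-1}$ over $\FF_q(t)$. Let $\prod u_j^{e_j}$ be a term of $\cL_\fs$, where $\wt(\fs)=n$. The sequence $n,e_2,\dots,e_{d-1},0$ is non-increasing, and its nonzero drops are $s_r,\dots,s_1$. Thus the monomial determines both $\fs$ and the term.

Choose $\fs$ of weight $n$ with $b_\fs\ne0$. Since $r\le n\le d-1$, the term with $(i_1,\dots,i_r)=(r-1,\dots,0)$ is present. It has $e_2<n$, so it differs from $\omega^n$. Hence \eqref{E: leading} is nonzero.
\end{proof}

\subsection{Restriction to lines}
Write $T=G/H$ with
\[
H:=\prod_ia(X_i)\prod_{i<j}(X_i-X_j)^{n+1}=(X_0-X_1)^{n+1}H_1.
\]
Both $G$ and $H$ are polynomials of total degree at most $B:=wd^2+Jd$. By Lemma~\ref{L: pole}, $GH_1$ does not vanish identically on $X_0=X_1$.

Fix $z\in\FF_{q^d}\setminus\FF_q$. The line $X+\lambda\bz$ meets the hyperplane $X_0=X_1$ at
\[
\mathrm{pr}(X):=X-\frac{X_0-X_1}{z_0-z_1}\,\bz.
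\]
So $(GH_1)\circ\mathrm{pr}$ is a nonzero polynomial of degree at most $2B$. The vector $\bx$ arises from the coordinates of $x$ in an $\FF_q$-basis by an invertible linear substitution over $\FF_{q^d}$. By the Schwartz--Zippel bound, $(GH_1)(\mathrm{pr}(\bx))=0$ for at most $2Bq^{d-1}$ elements $x\in\FF_{q^d}$.

For any other $x$, the rational function $T(\bx+\lambda\bz)$ of $\lambda$ has degree at most $B$ and a pole of order $n+1<p$. It lies in $\FF_q(\lambda)$, since $T$ is cyclically invariant. Also, $H$ has at most $B$ zeros on the line. By Theorem~\ref{Thm: Weil}, the sum of $\psi(T(\bx+\lambda\bz))$ over those $\lambda\in\FF_q$ where $H\ne0$ has absolute value at most $3B\sqrt q$.

Summing over $x$ and dividing by $q$, we get
\[
\Bigl|\sum_{x\in\FF_{q^d},\ H(\bx)\ne0}\psi(T(\bx))\Bigr|\le5Bq^{d-1/2}.
\]
Now $H(\bx)\ne0$ exactly when $x$ has degree $d$ and $a(x)\ne0$, and $a$ has at most $J$ roots. By \eqref{E: trace}, the average in Theorem~\ref{Thm: A} has absolute value at most
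\[
10Bq^{-1/2}+2Jq^{-d}\le12Bq^{-1/2}.
\]
This proves the theorem. \qed

\section{The key lemma}\label{Sec: Key}

\subsection{Independence at distinct points}
The tensor power in the next lemma has dimension $g^\nu$. The point is that products of length linear in $\nu$ already span it.

\begin{lemma}\label{L: Key}
Let $\Omega\supset\FF_q$ be an algebraically closed field, let $t_1,\dots,t_\nu\in\Omega$ be distinct, and let $\ell\ge(\nu+1)g$. As $\by$ runs over $(\Omega\setminus\{t_1,\dots,t_\nu\})^\ell$, the tensors
\[
\Phi(t_1;\by)\otimes\dots\otimes\Phi(t_\nu;\by)
\]
span $\cR^{\otimes\nu}$ over $\Omega$.
\end{lemma}

\begin{proof}
We work in the algebraic group $(\cR^\times)^\nu$, which has dimension $\nu g$. Let $\Gamma$ be the set of points
\[
\gamma(y):=\bigl(\Phi(t_1;y),\dots,\Phi(t_\nu;y)\bigr),\qquad y\in\Omega\setminus\{t_1,\dots,t_\nu\}.
\]
Let $Y_j$ be the Zariski closure of the set $\Gamma^j$ of products of $j$ elements of $\Gamma$. Each $Y_j$ is irreducible, and $Y_j\gamma\subset Y_{j+1}$ for $\gamma\in\Gamma$. So there is $j_0\le\nu g$ with $\dim Y_{j_0}=\dim Y_{j_0+1}$, and then $Y_{j_0+1}=Y_{j_0}\gamma$ for every $\gamma\in\Gamma$.

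The right stabilizer of $Y_{j_0+1}$ is therefore a closed subgroup containing all the elements
\[
\gamma(y)^{-1}\gamma(y')=\Bigl(D\Bigl(\frac{t_i-y}{t_i-y'}\Bigr)\Bigr)_{1\le i\le\nu}.
\]
As the $t_i$ are distinct, no nontrivial character of $\GG_m^\nu$ is trivial on all the points $\bigl((t_i-y)/(t_i-y')\bigr)_i$. Hence the stabilizer contains the torus $D(\GG_m)^\nu$.

Put
\[
\Sigma:=\{(UD(u_1),\dots,UD(u_\nu))\mid u_1,\dots,u_\nu\in\Omega^\times\}.
\]
This set equals $\gamma\cdot D(\GG_m)^\nu$ for any $\gamma\in\Gamma$, so $Y_{j_0}\Sigma\subset Y_{j_0+1}$. Multiplying on the left by elements of $\Gamma$ and taking closures gives $Y_j\Sigma\subset Y_{j+1}$ for all $j\ge j_0$. Since $\ell-g\ge j_0$, we conclude that $Y_\ell\supset\gamma^{\ell-g}\Sigma^g$.

By (R3), the set $\gamma^{\ell-g}\Sigma^g$ is a Cartesian product of $\nu$ spanning subsets of $\cR$. A multilinear form on $\cR^\nu$ that vanishes on $\Gamma^\ell$ also vanishes on $Y_\ell$, and hence is zero.
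\end{proof}

\subsection{The tensors $\phi_i$}
For independent variables $X_0,\dots,X_{h-1}$ and $0\le i<h$, we define
\[
\phi_i^{(h)}:=\Phi(X_i;X_{i+1},\dots,X_{h-1})\otimes\Phi(X_i;X_0,\dots,X_{i-1})\in\cR\otimes\cR.
\]
By (R1), we have
\begin{equation}\label{E: chi}
(\chi\otimes\chi)(\phi_i^{(h)})=\prod_{j\ne i}(X_i-X_j)^{-1}.
\end{equation}

\begin{proposition}\label{P: no relation}
Let $\mu'\ge0$, and put $\nu:=g^2(\mu'+1)$ and $\kappa:=\nu+2(\nu+1)g$. Let $R(t)$ be a polynomial of degree at most $\mu'$ whose coefficients are linear forms on $\cR\otimes\cR$, defined over $\FF_q(X_0,\dots,X_{\kappa-1})$. If $R(X_i)(\phi_i^{(\kappa)})=0$ for all $i$, then $R=0$.
\end{proposition}

\begin{proof}
Write the variables in order as $(\by',t_1,\dots,t_\nu,\by)$, where $\by$ and $\by'$ have length $(\nu+1)g$. The tensor attached to the variable $t_i$ is
\[
F_i\Phi(t_i;\by)\otimes\Phi(t_i;\by')B_i,
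\]
where $F_i,B_i\in\cR^\times$ depend only on $t_1,\dots,t_\nu$.

For $P_i,P_i'\in\cR$, consider the $\nu\times\nu$ determinant whose $i$th row is
\[
\bigl(t_i^{\,l}\,F_iP_i\otimes P_i'B_i\bigr)_{0\le l\le\mu'}.
\]
It is a multilinear form in the $P_i$ and the $P_i'$. We can choose these so that $F_iP_i\otimes P_i'B_i$ runs $\mu'+1$ times through a basis of $\cR\otimes\cR$ consisting of pure tensors. The determinant is then, up to sign, a product of Vandermonde determinants. So the form is nonzero.

Apply Lemma~\ref{L: Key} twice, over an algebraic closure of $\FF_q(t_1,\dots,t_\nu)$. It shows that for $P_i=\Phi(t_i;\by)$ and $P_i'=\Phi(t_i;\by')$ the determinant is a nonzero rational function. Thus the equations at $t_1,\dots,t_\nu$ already force $R=0$.
\end{proof}

\section{A block Hankel matrix}\label{Sec: Hankel}

\subsection{The generic rank}
Fix $m\ge1$. Put
\[
\mu:=wm,\qquad\mu':=\mu+2w+2.
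\]
Let $\kappa$ be as in Proposition~\ref{P: no relation}, and put
\[
n:=\kappa-\mu'-1,\qquad \rho:=(g^2-1)(\mu+1).
\]
All these numbers are $O_w(m)$. For $h\ge\kappa$ and $0\le j\le n-1+\mu=\kappa-2w-4$, define
\[
\eta_j^{(h)}:=\sum_{i=0}^{h-1}X_i^j\,\phi_i^{(h)}.
\]
Since $j\le h-2$, equation \eqref{E: chi} and Lagrange interpolation show that $\eta_j^{(h)}$ lies in $W:=\Ker(\chi\otimes\chi)$.

Fix a basis of $W$ over $\FF_q$. Let $H_h$ be the $n\times\rho$ matrix with rows
\[
(\eta_j^{(h)},\eta_{j+1}^{(h)},\dots,\eta_{j+\mu}^{(h)})\in W^{\mu+1},\qquad0\le j<n.
\]
Put $\cV_h:=\prod_{0\le i<j<h}(X_i-X_j)^{w+1}$. The entries of $\cV_hH_h$ are polynomials over $\FF_q$, and
\begin{equation}\label{E: degree}
\text{each has degree at most $(w+2)h$ in each variable.}
\end{equation}

\begin{lemma}\label{L: generic}
The matrix $H_\kappa$ has rank $\rho$.
\end{lemma}

\begin{proof}
Take a linear form on $W^{\mu+1}$ that kills all the rows. Extend its components to linear forms $R_0,\dots,R_\mu$ on $\cR\otimes\cR$. Put $R(t):=\sum_lR_lt^l$ and $c_i:=R(X_i)(\phi_i^{(\kappa)})$.

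We have $\sum_ic_iX_i^j=0$ for $0\le j<n$. Hence
\[
\sum_i\frac{c_i}{t-X_i}=\frac{P(t)}{\prod_i(t-X_i)}
\]
for a polynomial $P$ of degree at most $\kappa-n-1=\mu'$. By \eqref{E: chi}, this says that $c_i=P(X_i)\,(\chi\otimes\chi)(\phi_i^{(\kappa)})$ for all $i$.

Proposition~\ref{P: no relation} now gives $R=P\cdot(\chi\otimes\chi)$. So each $R_l$ vanishes on $W$.
\end{proof}

\subsection{Frobenius specialization}
Put $\theta_i:=\theta^{q^i}$, and let $H_h(\theta)$ be the matrix over $k$ obtained by substituting $X_i=\theta_i$. When $h$ is large compared with $q$, this substitution is not injective on polynomials of the degrees in \eqref{E: degree}. We get around this by comparing $H_h(\theta)$ with $H_\kappa(\theta)$ at the infinite place.

\begin{proposition}\label{P: rank}
Put $E:=\rho(w+2)\kappa$, and suppose that $q>3E+1$. Then $H_h(\theta)$ has rank $\rho$ for every $h>\kappa$.
\end{proposition}

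\begin{proof}
Write $|\cdot|$ for the absolute value at $\infty$, and also for the associated maximum norm on $\FF_q$-vector spaces tensored with $k$. Put $M:=|\theta_{\kappa-1}|$, so that $|\theta_\kappa|=M^q$.

By Lemma~\ref{L: generic}, $H_\kappa$ has a nonzero $\rho\times\rho$ minor $\Delta$. The polynomial $\cV_\kappa^\rho\Delta$ has degree at most $E<q$ in each variable. Its monomials therefore specialize to distinct powers of $\theta$, and it specializes to a nonzero element of $A$.

From now on all quantities are specialized at $X_i=\theta_i$. Since $|\cV_\kappa|\le M^{2(w+1)\kappa}$, we have
\begin{equation}\label{E: lower}
|\Delta|\ge M^{-2E}.
\end{equation}
Also $|\phi_i^{(\kappa)}|\le1$, so the entries of $H_\kappa(\theta)$ have absolute value at most $M^\kappa$.

Put $D_e:=D\bigl(\prod_{e\le j<h}(-\theta_j)\bigr)$. We claim that for $i<e<h$,
\begin{equation}\label{E: tail}
\bigl|\Phi(\theta_i;\theta_e,\dots,\theta_{h-1})D_e-U\bigr|\le|\theta_i/\theta_e|.
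\end{equation}
Indeed, the $(\fa,\fa')$-entry of $\Phi(\theta_i;\theta_e,\dots,\theta_{h-1})D_e$ is a sum over chains $\fa,\fa_e,\dots,\fa_{h-1}=\fa'$. In such a chain, each index either equals the previous one or arises from it by deleting the last entry. The chain contributes
\[
\prod_{e\le j<h}\frac{(-\theta_j)^{1+\wt(\fa')}}{(\theta_i-\theta_j)^{1+\wt(\fa_j)}}.
\]
The chain with all $\fa_j=\fa'$ is present exactly when $U_{\fa,\fa'}=1$, and its contribution is within $|\theta_i/\theta_e|$ of $1$. Every other chain contributes at most $|\theta_e|^{-1}$. This proves \eqref{E: tail}.

Let $\iota$ be the $k$-linear automorphism $F\otimes B\mapsto FD_\kappa U^{-1}\otimes B$ of $\cR\otimes\cR$. It preserves $W$ by (R1). Let $0\le j\le\kappa-2w-4$.

For $i<\kappa$, the estimate \eqref{E: tail} with $e=\kappa$ gives
\[
\bigl|\theta_i^j\bigl(\iota\phi_i^{(h)}-\phi_i^{(\kappa)}\bigr)\bigr|\le M^{\kappa+1-q}.
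\]
For $i\ge\kappa$, the matrix $\Phi(\theta_i;\theta_{i+1},\dots,\theta_{h-1})D_{i+1}$ has norm at most $1$. This is \eqref{E: tail} when $i<h-1$, and is trivial when $i=h-1$. So the first factor of $\iota\phi_i^{(h)}$ has norm at most
\[
|\theta_\kappa\cdots\theta_i|^{w+1}\le|\theta_i|^{2w+2}.
\]
The second factor has norm at most $|\theta_i|^{-i}$. Therefore
\[
\bigl|\theta_i^j\,\iota\phi_i^{(h)}\bigr|\le|\theta_i|^{j+2w+2-i}\le M^{-q}.
\]
Summing over $i$, we obtain $|\iota\eta_j^{(h)}-\eta_j^{(\kappa)}|\le M^{\kappa+1-q}$.

Apply $\iota$ to every block of $H_h(\theta)$; this does not change the rank. The minor in the same rows as $\Delta$ then differs from $\Delta$ by at most $M^{\rho\kappa+1-q}<M^{-2E}$. By \eqref{E: lower}, it is nonzero.
\end{proof}

\section{Proof of Theorem~\ref{Thm: B}}\label{Sec: B}

\subsection{Elimination of the last conjugates}
Fix $\beta_\fs\in\FF_q$ for $\fs\in I_w$, not all zero. Put
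\[
f_i:=\sum_\fs\beta_\fs f_{\fs,i},\qquad\delta_j(v):=\sum_\fs\beta_\fs\,\delta_j(\fs,v).
\]
By \eqref{E: trace}, we have $\delta_j(v)=\sum_ix_i^jf_i(\bx)$ for any root $x$ of $v$.

\begin{proposition}\label{P: digits}
There is a constant $C_1=C_1(w)$ with the following property. Let $m\ge1$, $q\ge C_1m^2$ and $d\ge C_1m$. Then the proportion of $v\in\cP_d$ with $\delta_j(v)=0$ for all $j<C_1m$ is at most $dq^{-m}$.
\end{proposition}

\begin{proof}
We use the parameters of Section~\ref{Sec: Hankel}. Choose $C_1$ so large that the hypotheses imply
\[
q>3E+1,\qquad h:=d-m>\kappa,\qquad C_1m\ge n+(w+1)m.
\]
Let $x$ be a root of some $v$ as in the statement, and put $Q(t):=\prod_{h\le i<d}(t-x_i)$. Then $\sum_iP(x_i)f_i(\bx)=0$ for every $P\in\FF_{q^d}[t]$ of degree less than $C_1m$. Taking $P=t^jQ^{w+1}$, we get
\begin{equation}\label{E: elim}
\sum_{i=0}^{h-1}x_i^j\,Q(x_i)^{w+1}f_i(\bx)=0\qquad(0\le j<n).
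\end{equation}

Let $\beta$ be the linear form on $V$ with $\beta(\be_\fs)=\beta_\fs$ and $\beta(\be_\emptyset)=0$. Define a linear form $R(t)$ on $\cR\otimes\cR$ by
\[
R(t)(F\otimes B):=Q(t)^{w+1}\,\beta\bigl(F\,\Phi(t;x_h,\dots,x_{d-1})\,B\,U\be_\emptyset\bigr).
\]
It is a polynomial in $t$ of degree at most $wm=\mu$. By Lemma~\ref{L: product},
\[
Q(x_i)^{w+1}f_i(\bx)=R(x_i)\bigl(\phi_i^{(h)}(x_0,\dots,x_{h-1})\bigr)\qquad(0\le i<h).
\]
Note that $\cV_h(x_0,\dots,x_{h-1})\ne0$, so the matrix $H_h(\theta)$ can be evaluated at $\theta=x$. Equation \eqref{E: elim} says that the coefficients of $R(t)$ define a linear form on $W^{\mu+1}$ that kills all the rows of $H_h(x)$.

This form is nonzero. To see this, choose $\fs$ with $\beta_\fs\ne0$ and $t_0\in\FF_{q^d}$ with $Q(t_0)\ne0$. By (R2), there is $B\in\cR\otimes\FF_{q^d}$ with
\[
\Phi(t_0;x_h,\dots,x_{d-1})BU\be_\emptyset=\be_\fs.
\]
Since $\fs$ is nonempty, $\chi(\pi_{\wt(\fs)})=0$. So $\pi_{\wt(\fs)}\otimes B$ lies in $W$, and $R(t_0)$ does not vanish on it.

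Thus $H_h(x)$ has rank less than $\rho$. By Proposition~\ref{P: rank} and \eqref{E: degree}, some $\rho\times\rho$ minor of $(\cV_hH_h)(\theta)$ is a nonzero element of $A$ of degree at most $2\rho(w+2)hq^{h-1}$. This minor does not depend on $v$, and it vanishes at $x$. The proportion in question is therefore at most
\[
4\rho(w+2)\,d\,q^{-m-1}\le dq^{-m}.\qedhere
\]
\end{proof}

\subsection{Averaging over translations}

\begin{proof}[Proof of Theorem~\ref{Thm: B}]
We may assume that $N<\sqrt q$, as otherwise there is nothing to prove. Put $m:=\lceil\log_qd\rceil+1$, so that $m\le2(1+\log_qd)$. If $C$ is large enough in terms of $w$, then
\[
N\ge N_0\ge C_1m,\qquad q>N^2\ge\max\{w,C_1m^2\},\qquad d\ge C_1m.
\]
Call $v\in\cP_d$ \emph{good} if $\delta_j(v)\ne0$ for some $j<C_1m$. By Proposition~\ref{P: digits}, the proportion of $v$ that are not good is at most $dq^{-m}\le1/q$.

For $c\in\FF_q$, put $v_c:=v(\theta-c)$. The map $v\mapsto v_c$ permutes $\cP_d$. If $x$ is a root of $v$, then $x+c$ is a root of $v_c$, and its successive conjugates are $x_i+c$. The $f_{\fs,i}$ are translation invariant, so \eqref{E: trace} gives
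\[
\sum_\fs\langle b_\fs,\fs\rangle_{v_c}=P_v(c),\qquad P_v(\lambda):=\sum_\fs\sum_ib_\fs(x_i+\lambda)f_{\fs,i}(\bx)\in\FF_q[\lambda].
\]
Since $N<p$, Taylor's formula gives
\[
P_v(\lambda)=\sum_{j=0}^N\delta_j(v)\,\frac{1}{j!}\frac{d^jb}{d\theta^j}(\lambda)+\bigl(\text{terms of degree at most }N-N_0\bigr).
\]

Suppose that $v$ is good, and let $j_0<N_0$ be the least index with $\delta_{j_0}(v)\ne0$. Then $P_v$ has degree exactly $N-j_0$, which is positive and less than $p$. By Theorem~\ref{Thm: Weil},
\[
\Bigl|\frac1q\sum_{c\in\FF_q}\psi(P_v(c))\Bigr|\le\frac{N-1}{\sqrt q}.
\]
The average in the theorem equals the average of $q^{-1}\sum_c\psi(P_v(c))$ over $v\in\cP_d$. Its absolute value is therefore at most $(N-1)/\sqrt q+1/q\le N/\sqrt q$.
\end{proof}

\begin{remark}
The following questions are left open.
\begin{enumerate}
\item Does Question~\ref{Q: ST} have a positive answer for fixed $q$ and $d\to\infty$? Our cancellation comes from the $q$ translates of $v$, so another source would be needed.
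\item Are the first $N_0$ digits equidistributed in the range of Theorem~\ref{Thm: B}?
\item Can the condition on the leading coefficients of the $b_\fs$ in Theorem~\ref{Thm: B} be removed?
\end{enumerate}
\end{remark}

\end{document}
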